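\documentclass[11pt, a4paper]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{example}{Example}

\newcommand{\Items}{\mathcal{I}}
\newcommand{\MSA}{\mathit{ManipSA}}
\newcommand{\rk}{\mathtt{rk}}
\newcommand{\rg}{\mathtt{rg}^{\max}}
\newcommand{\Top}{\mathtt{top}}

\title{Short Proofs for the Parameterized Complexity of\\ Manipulating Sequential Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Flammini and Gilbert classified the complexity of optimally manipulating a picking sequence. The problem is in XP and W[1]-hard for the number $n$ of agents, and likewise for the number $\mu$ of turns of the manipulator. It is fixed-parameter tractable for $n+\mu$ and for the maximum range of an item. We give a simpler proof of the whole classification. The main change is that both hardness results come from one yes-or-no question: can the manipulator avoid a given set of bad items? For the parameter $n$, this replaces a construction based on Sidon sequences by the observation that the complement of a vertex cover is an independent set. It also rules out time $f(n)\,m^{o(n)}$ for $m$ items, under the Exponential Time Hypothesis. The algorithms for $n$, $\mu$ and $n+\mu$ follow from a single count of the nodes in a shortest path problem. We also give a short proof that manipulating never doubles an agent's utility.
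\end{abstract}

\section{Introduction}

A picking sequence divides indivisible items by calling the agents in a fixed order and letting each take her favorite remaining item. An agent who knows the rankings of the others can sometimes profit from a false report, since an early pick changes what the others take later. The problem $\MSA$ asks for her most profitable report.

\paragraph{Related work on manipulating picking sequences.}
Bouveret and Lang showed how to test in polynomial time whether the manipulator can secure a given set of items~\cite{BL11}, and solved the case of two agents~\cite{BL14}. Aziz et al.~\cite{ABLM17} proved that $\MSA$ is NP-hard. Polynomial-time algorithms for every fixed number of agents were found independently by Xiao and Ling~\cite{XL20} and by Flammini and Gilbert~\cite{FG19}. Both papers also bound the gain from manipulating by a factor of two. For round-robin, such bounds were later obtained for more general valuations~\cite{TY23} and for coalitions~\cite{HTYZ25}.

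The main result of~\cite{FG19} is the classification in Table~\ref{tab:main}. Its most involved part is W[1]-hardness for the number of agents, of which we know no other earlier proof. That proof encodes vertices by the terms of a Sidon sequence and edges by sums of two terms. It checks the encoding with a divisibility gadget and with utilities whose partial sums vanish at prescribed positions.

\paragraph{Our contribution.}
We reprove every entry of Table~\ref{tab:main}, with running times at least as good as those of~\cite{FG19}. The only outside result we use is the hardness of finding cliques.

\begin{table}[h]
\caption{\label{tab:main}\small The classification of Flammini and Gilbert, and where it is proved here.}
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
Parameter & $n$ & $\mu$ & $n+\mu$ & $\rg$\\
\hline
Status & XP, W[1]-hard & XP, W[1]-hard & FPT & FPT\\
Proof & Theorems~\ref{thm:nmu} and~\ref{thm:hardn} & Theorems~\ref{thm:nmu} and~\ref{thm:hardmu} & Theorem~\ref{thm:nmu} & Theorem~\ref{thm:rg}\\
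\hline
\end{tabular}
\end{table}

In our reductions each item is either good or bad, and all that matters is whether the manipulator can avoid the bad ones. For the parameter $n$, vertices are blocks of good items and edges are bad items. No arithmetic encoding is needed, nor any analysis of the shape of an optimal manipulation. The number of agents drops from $k(k+1)+2$ to $2k+1$, which gives the stronger lower bound mentioned in the abstract. For the parameter $\mu$, we keep the edge agents and collectors of~\cite{FG19}, but remove the vertex agents, the duplicated items and three of the seven rounds. On the positive side, one binomial coefficient replaces three separate arguments. The ideas retained from earlier work are credited where they are used.

\section{Setting and Notations}

There are $n$ agents $a_1,\dots,a_n$ and a set $\Items$ of $m$ items. Each agent $a$ has a strict ranking $\succ_a$ of $\Items$, in which item $i$ has position $\rk_a(i)$, the best position being $1$. A \emph{prefix} of a ranking is the set of its first $\ell$ items, for some $\ell\ge0$. We write $\Top(a,i)$ for the prefix of $\succ_a$ that ends with $i$. A picking sequence names an agent for each of $m$ turns, and this agent takes the first available item of her reported ranking. An item that has been taken is \emph{gone}.

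Every agent except the manipulator $a_1$ reports truthfully. The manipulator has a positive additive utility function $u$, with $u(i)>u(j)$ whenever $i\succ_{a_1}j$. Her truthful report earns her utility $u_T$, and a report that earns more is a \emph{successful manipulation}.

\begin{center}
\fbox{\parbox{5.8in}{\centerline{$\MSA$}\smallskip
Input: The rankings, the picking sequence and the function $u$.\\
Find: A report for $a_1$ under which her bundle has the largest possible utility.}}
\end{center}

\begin{example}[From~\cite{ABLM17}]\label{ex:run}
Let $a_1$ and $a_3$ rank $i_1\succ i_2\succ i_3\succ i_4$, let $a_2$ rank $i_3\succ i_4\succ i_1\succ i_2$, and take the sequence $(a_1,a_2,a_3,a_1)$. The truthful report gives $a_1$ the bundle $\{i_1,i_4\}$. If she starts with $i_3$, she obtains $\{i_2,i_3\}$.
\end{example}

Let $\mu$ be the number of turns of $a_1$, and $\mu^{\max}$ the largest number of turns of any agent. The \emph{maximum range} $\rg$ is the least $r$ such that $|\rk_a(i)-\rk_b(i)|\le r-1$ for all items $i$ and all non-manipulators $a,b$. The cases $\mu=0$ and $\mu=m$ are trivial, and non-manipulators without a turn can be deleted. We therefore assume $1\le\mu<m$ and $2\le n\le m$. Additions and comparisons of utilities count as single operations.

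\section{Positive Parameterized Complexity Results}\label{sec:positive}

\subsection{A Shortest Path Formulation}

We look for the items that $a_1$ does \emph{not} get. Number the turns of the non-manipulators from $1$ to $p=m-\mu$, and call them \emph{steps}. Let $b_t$ be the agent who picks at step $t$, and let $c_t\le\mu$ be the number of turns of $a_1$ before this step. The following lemma expresses an idea common to~\cite{FG19,XL20}: the manipulator need not commit to an item until someone else wants it.

\begin{lemma}\label{lem:char}
Let $y_1,\dots,y_p$ be items, and put $S_t=\bigcup_{s\le t}\Top(b_s,y_s)$, with $S_0=\emptyset$. Some report of $a_1$ makes $y_1,\dots,y_p$ the picks at steps $1,\dots,p$ if and only if
\begin{equation}\label{eq:char}
y_t\notin S_{t-1}\quad\text{and}\quad |S_t|\le t+c_t\qquad\text{for }t=1,\dots,p.
\end{equation}
\end{lemma}

\begin{proof}
Under such a report, all of $S_t$ is gone after step $t$, and exactly $t+c_t$ items are gone at that moment. This gives~\eqref{eq:char}.

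Conversely, assume~\eqref{eq:char}. Then the $y_t$ are distinct, and those lying in $S_t$ are exactly $y_1,\dots,y_t$. Let $X$ be the set of the $\mu$ other items. The sets $S_t\cap X$ form a chain, so $a_1$ can report a ranking that begins with $X$ and has each of them as a prefix. Suppose that the picks at the steps before $t$ were $y_1,\dots,y_{t-1}$. At step $t$, the manipulator then holds exactly the first $c_t$ items of $X$. These include $S_t\cap X$, whose size is $|S_t|-t\le c_t$. Hence $y_t$ is the only available item of $S_t\supseteq\Top(b_t,y_t)$, and $b_t$ picks it.
\end{proof}

We turn~\eqref{eq:char} into a graph with layers $0,\dots,p$. Layer $0$ consists of the node $(0,\emptyset)$. For each node $(t-1,S)$ and each $y\notin S$ such that $S'=S\cup\Top(b_t,y)$ has at most $t+c_t$ items, there is a node $(t,S')$ and an arc of cost $u(y)$ from $(t-1,S)$ to it. The paths from layer $0$ to layer $p$ are the sequences satisfying~\eqref{eq:char}, and $a_1$ earns $u(\Items)$ minus the cost of the path. So a cheapest path yields an optimal report, by the construction in Lemma~\ref{lem:char}.

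\begin{example}[Example~\ref{ex:run} continued]
Here $c_1=c_2=1$. The paths are $(i_3,i_1)$, $(i_3,i_2)$ and $(i_4,i_1)$. They leave $a_1$ with $\{i_2,i_4\}$, $\{i_1,i_4\}$ and $\{i_2,i_3\}$, respectively.
\end{example}

\subsection{Complexity Analysis}

For a node $(t,S)$, let $\ell_a$ be the length of the longest prefix of $\succ_a$ contained in $S$. By construction, $S$ is a union of prefixes of the non-manipulators' rankings. It is therefore determined by its \emph{name} $(\ell_{a_2},\dots,\ell_{a_n})$.

\begin{lemma}\label{lem:time}
If every layer has at most $W$ nodes, then $\MSA$ is solvable in time $O(nm^2W)$.
\end{lemma}

\begin{proof}
The at most $m$ successors of $(t-1,S)$ arise by inserting the items of $b_t$'s ranking into $S$ one by one. One advancing pointer per ranking lists all their names in time $O(nm)$. Store the names of each layer in a trie of depth $n-1$, made of arrays of length $m+1$. A lookup costs $O(n)$ and a new name costs $O(nm)$. We can thus build the graph and find a cheapest path, layer by layer, in time $O(nm)$ per node. There are $p+1\le m$ layers.
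\end{proof}

\paragraph{Parameters $n$, $\mu$ and $n+\mu$.}
As in~\cite{FG19}, we compare with the process in which $a_1$ is absent. Put $F_0=\emptyset$ and $F_t=F_{t-1}\cup\{f_t\}$, where $f_t$ is the favorite item of $b_t$ outside $F_{t-1}$. Thus $|F_t|=t$.

\begin{lemma}\label{lem:forced}
Every node $(t,S)$ satisfies $F_t\subseteq S$. In particular, under every report, all of $F_t$ is gone after step $t$.
\end{lemma}

\begin{proof}
We use induction on $t$. Consider an arc that leaves $(t-1,S)$ using item $y$. As $y\notin S\supseteq F_{t-1}$, the definition of $f_t$ gives $f_t\in\Top(b_t,y)$. Hence $F_t\subseteq S\cup\Top(b_t,y)$. For the second claim, every report gives a path by Lemma~\ref{lem:char}, and its set $S_t$ is gone after step $t$.
\end{proof}

\begin{theorem}\label{thm:nmu}
$\MSA$ is solvable in time $O\big(nm^2\binom{\mu+n-1}{\mu}\big)$, and hence in time $O(nm^{n+1})$. It is in XP for $n$, in XP for $\mu$, and FPT for $n+\mu$.
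\end{theorem}

\begin{proof}
Fix a layer $t$ and a node $(t,S)$. By Lemma~\ref{lem:forced}, we can build $S$ by starting from $F_t$ and adding a prefix for each of $a_2,\dots,a_n$ in turn. Suppose that the prefix of $a_j$ brings $d_j$ new items. These are her $d_j$ favorite items outside the current set, so $(d_2,\dots,d_n)$ determines $S$. Moreover, $d_2+\dots+d_n=|S|-t\le\mu$. A layer therefore has at most $\binom{\mu+n-1}{\mu}$ nodes, and Lemma~\ref{lem:time} applies. This binomial coefficient is bounded by $(\mu+1)^{n-1}\le m^{n-1}$, by $n^\mu$, and by $2^{n+\mu}$.
\end{proof}

\paragraph{Parameter $\rg$.}
Here the count in~\cite{FG19} is already short, and we follow it.

\begin{theorem}\label{thm:rg}
With $r=\rg$, $\MSA$ is solvable in time $O\big(nm^3\min\{(2r-1)^{n-2},\,4^{r-1}\}\big)$. In particular, it is FPT for $\rg$.
\end{theorem}

\begin{proof}
Consider a node $(t,S)$ with $S\ne\Items$, and two non-manipulators $a,b$. The item in position $\ell_a+1$ of $\succ_a$ is not in $S$. Its position in $\succ_b$ is therefore greater than $\ell_b$, and it is at most $\ell_a+r$. Hence $\ell_b\le\ell_a+r-1$.

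Now fix one of the $m$ possible values $\ell$ of $\ell_{a_2}$. Each other coordinate of the name has at most $2r-1$ possible values. Also, $S$ contains the first $\ell$ items of $\succ_{a_2}$. Each item of $S$ has position at most $\ell+r-1$ for some non-manipulator, and so at most $\ell+2r-2$ for $a_2$. This leaves at most $2^{2r-2}$ choices for $S$. Both bounds follow from Lemma~\ref{lem:time}.
\end{proof}

\section{Hardness Results}\label{sec:hard}

\textsc{Clique} asks whether a graph $G=(V,E)$ has $k$ pairwise adjacent vertices. \textsc{Multicolored Independent Set} asks whether it has $k$ pairwise non-adjacent vertices, given a partition of $V$ into nonempty cliques $V_1,\dots,V_k$. The latter is \textsc{Multicolored Clique} in the complement graph.

\begin{fact}[{See~\cite{FHRV09} and~\cite[Chapters 13 and 14]{CFK15}}]\label{fact:clique}
Both problems are NP-hard, and W[1]-hard for the parameter $k$. Under the Exponential Time Hypothesis (ETH), neither is solvable in time $f(k)\,|V|^{o(k)}$ for any computable $f$.
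\end{fact}

Each reduction divides the items into \emph{good} and \emph{bad} ones. A bundle is \emph{clean} if it contains no bad item. The true ranking of $a_1$ puts the bad items last, and her utilities are
\[
u(i)=m+1-\rk_{a_1}(i)+\begin{cases}m^2&\text{if $i$ is good,}\\ 0&\text{if $i$ is bad.}\end{cases}
\]
These are positive integers that strictly decrease along her ranking. She always gets $\mu$ items, and the terms $m+1-\rk_{a_1}(i)$ sum to at most $m^2$. So her bundle is clean if and only if it is worth more than $\mu m^2$. In particular, an optimal report tells us whether she can obtain a clean bundle.

We begin with $\mu$. As in~\cite{FG19}, we prove hardness for the larger parameter $\mu^{\max}$, and for the mere existence of a successful manipulation.

\begin{theorem}\label{thm:hardmu}
It is W[1]-hard for the parameter $\mu^{\max}$ to decide whether $a_1$ has a successful manipulation.
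\end{theorem}

\begin{proof}
Take an instance of \textsc{Clique} and put $q=\binom k2$. We may assume $k\ge2$, $|V|>k$ and $|E|\ge q$.

\smallskip
\emph{Items.} The vertices and edges of $G$ are the good items. There is also a set $J$ of $q$ bad items.

\smallskip
\emph{Agents.} Each edge $e=vw$ has an agent whose ranking begins with $e\succ v\succ w\succ J$. There are also $|V|-k-1$ collectors. The collectors and $a_1$ rank $V\succ E\succ J$. Inside $J$, every non-manipulator uses the reverse of the order of $a_1$. Unspecified orders are arbitrary.

\smallskip
\emph{Picking sequence.} First $a_1$ picks $k+q$ times. Then each edge agent picks once, then each collector picks once, and $a_1$ takes the last item. This makes $|V|+|E|+q$ turns, and $\mu^{\max}=k+q+1$.

\smallskip
\emph{A clique gives a clean bundle.} Let $a_1$ start with the $k$ vertices and $q$ edges of the clique. The agents of these edges find their first three choices gone and take the $q$ bad items, while the other edge agents take their own edges.

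\smallskip
\emph{A clean bundle gives a clique.} The last item is good, so no collector takes a bad item. Hence the edge agents take all of $J$. Once the edge agents have picked, $k+q+|E|$ items are gone. They include $J$, and they include $E$ because each edge is the first choice of its agent. So exactly $k$ vertices are gone at that moment. Each of the $q$ agents who took a bad item found both ends of her edge gone. These $k$ vertices thus span $q$ edges and form a clique.

\smallskip
\emph{Comparison with the truthful report.} When truthful, $a_1$ starts with her best $k+q$ items. They are all good and include more than $k$ vertices. By the previous paragraph her bundle is not clean, so her last item is bad. It is her favorite bad item, because the others consume $J$ from the opposite end. No bundle of $\mu$ items that contains a bad item is worth more than this one, and every clean bundle is. A successful manipulation therefore exists exactly when $G$ has a clique of size $k$.
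\end{proof}

We now come to the number of agents. The idea is that a non-manipulator can take an edge only after the block of one of its ends is exhausted. To avoid all edges, $a_1$ must therefore have the blocks of a vertex cover exhausted. Each class $V_j$ is scanned in two opposite directions. This resembles the use of two opposed coordinates to select a vertex in geometric reductions such as~\cite{GKWW12}.

\begin{theorem}\label{thm:hardn}
$\MSA$ is W[1]-hard for the parameter $n$. Under ETH, it is not solvable in time $f(n)\,m^{o(n)}$ for any computable $f$.
\end{theorem}

\begin{proof}
Take an instance of \textsc{Multicolored Independent Set}. We may assume $E\neq\emptyset$. Put $M=2k|E|+1$.

\smallskip
\emph{Items.} Each vertex $v$ gives a block $B_v$ of $M$ good items. Each edge is a bad item.

\smallskip
\emph{Agents.} Each class $V_j$ gives two non-manipulators. They scan the vertices of $V_j$ in opposite orders, and then the remaining vertices in any order. The scan defines the agent's ranking: on reaching $v$, she lists $B_v$ and then those edges at $v$ that she has not listed yet.

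\smallskip
\emph{Picking sequence.} In the first round, $a_1$ picks $(|V|-k)M$ times. In the second, each non-manipulator picks $|E|$ times, for a total of $M-1$ turns. In the third, $a_1$ takes everything left.

\smallskip
\emph{An independent set gives a clean bundle.} An independent set $I$ of size $k$ has exactly one vertex in each class. Let $a_1$ take the blocks of $V\setminus I$ in the first round. Any edge $e$ has an end $v\notin I$, say $v\in V_j$. One of the two agents of $V_j$ scans $v$ before the vertex of $I\cap V_j$, and hence before every vertex of $I$. All good items that she ranks above $e$ are gone, so she picks only edges as long as $e$ is available. Since she has $|E|$ turns, $e$ is taken in the second round.

\smallskip
\emph{A clean bundle gives an independent set.} Say that $v$ \emph{survives} if some item of $B_v$ is available after the second round. Fewer than $(|V|-k+1)M$ items are gone by then, so at least $k$ vertices survive. Every non-manipulator ranks an edge $vw$ below all of $B_v$ or below all of $B_w$. If both $v$ and $w$ survived, no non-manipulator would take $vw$, and it would go to $a_1$. Hence the surviving vertices are independent.

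\smallskip
The instance is built in polynomial time and has $n=2k+1$ agents. Both claims now follow from Fact~\ref{fact:clique}.
\end{proof}

\textit{Remark.} Whether a clean bundle can be obtained does not depend on $u$. Each reduction therefore shows that optimal manipulation remains NP-hard if we allow ties and give utility $1$ to good items and $0$ to bad ones. Unless $\mathrm{P}=\mathrm{NP}$, this is incompatible with the polynomial-time algorithm for binary utilities announced in~\cite{ABLM17}, if that result is read as in~\cite{FG19}, with a $0/1$ manipulator facing arbitrary strict rankings. We have not examined the proof of that result, and nothing here relies on it.

\section{An Upper Bound on the Gain from Manipulating}

Lemma~\ref{lem:forced} also yields the factor-two bound of~\cite{FG19,XL20}. We compare the truthful run with a manipulated one directly, as is done for round-robin in~\cite{TY23,HTYZ25}.

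\begin{theorem}\label{thm:two}
Every report earns $a_1$ less than $2u_T$, and the constant $2$ cannot be lowered.
\end{theorem}

\begin{proof}
Let $x_1,\dots,x_\mu$ be her successive truthful picks. Let $z_1,\dots,z_\mu$ be the items she gets under another report, sorted by decreasing utility. Fix $j\le\mu$, and suppose that $t$ steps precede her $j$th turn. Let $T$ and $T'$ be the sets of items gone just before that turn, in the truthful run and in the other run. Both contain $F_t$, and $|T|=t+j-1$. Hence $|T\setminus T'|\le j-1$.

Every item better than $x_j$ lies in $T$. If she gets such an item in the other run, then either she takes it in her first $j-1$ turns, or it lies in $T\setminus T'$. So she gets at most $2j-2$ items better than $x_j$. For $j\le\lceil\mu/2\rceil$, it follows that
\[
u(z_{2j})<u(z_{2j-1})\le u(x_j),
\]
where $u(z_{\mu+1})$ is read as $0$. Summing over $j$ proves the bound.

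For tightness, give the items of Example~\ref{ex:run} the utilities $1$, $1-\epsilon$, $1-2\epsilon$ and $\epsilon$, much as in~\cite{FG19}. The two bundles of that example have ratio $(2-3\epsilon)/(1+\epsilon)$, which tends to $2$ as $\epsilon\to0$.
\end{proof}

\section{Conclusion and Future Work}

The algorithms in Table~\ref{tab:main} rest on counting unions of prefixes, and the hardness results rest on the difficulty of avoiding bad items. Together, Theorems~\ref{thm:nmu} and~\ref{thm:hardn} show that the exponent of $m$ is optimal up to a constant factor, under ETH. Both reductions give the manipulator a long run of consecutive turns. It would be interesting to know which entries of the table change when the picking sequence is round-robin.

\end{document}
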